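# Stable resonant black holes with arbitrary Andreev-Hawking spectra in atomic condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far resonant structures can shape and enhance the radiation of an analogue black hole in an atomic condensate without making it lase. Within the Bogoliubov approximation, we prove that any two non-negative continuous functions on a compact band between zero and the cutoff frequency can be uniformly approximated by the Hawking and Andreev spectra of a dynamically stable flow. The flow has a single horizon, prescribed asymptotic states and constant interactions. It consists of a smooth horizon between two weak chirped optical lattices, one acting as a parametric amplifier and the other as a mirror. As a consequence, at any temperature, either the Hawking pair or the Andreev pair can be given arbitrarily large entanglement across the whole band. We also show that no flow entangles both pairs at once if both normal incoming channels have occupation number at least one.

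## I. Introduction

Hawking's prediction that black holes radiate [1] became accessible to the laboratory when Unruh realized that sound in a transonic flow obeys the same kinematics [2]. In atomic condensates the effect has a microscopic description [3,4], and its thermal spectrum has been measured [5]. The quantum nature of the emission resides in the entanglement of the emitted pairs, which thermal noise degrades [6–9]. For the canonical black-hole solutions, it was found to survive up to temperatures of about twice the chemical potential [10]. Smooth horizons and their entanglement remain under active study [11,12].

Resonant configurations were proposed to strengthen the signal [13]. Muñoz de Nova *et al.* [14] analyzed them jointly for the Hawking effect and for the Andreev effect, in which both members of the pair are emitted inside the black hole. Their numerical examples show gray-body spectra for the canonical solutions and isolated peaks for cavities. Near a peak, entanglement can persist at temperatures comparable to the chemical potential.

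The feedback that produces a peak can also produce a black-hole laser, and some of the peaks in Ref. [13] were in fact traced to instabilities. An unstable flow has no stationary spectrum. It is therefore natural to ask which spectra a *stable* black hole can emit, and up to which temperature its radiation can be entangled. We show that stability restricts neither, on any compact band between zero and the cutoff frequency.

Several ingredients are known. Finazzi and Parentani found numerically that undulations of the flow can amplify Hawking radiation [15]. Brady, Agullo and Kranas showed that squeezed input states enhance its entanglement [16]. Optical lattices can phase-match pair production in condensates [17]. Amplification at a linearly swept resonance is described by Rosenbluth's formula [18], which underlies chirped optical amplifiers [19]. Our contribution is to identify a window of lattice wavevectors that gives amplification without feedback, to prove that the complete black hole is then stable for arbitrarily large gain, and to deduce that arbitrary spectra can be realized.

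Section II presents the scattering problem and its energy fluxes. Section III states the main result and computes the scattering matrix of the new configuration. Section IV proves stability, and Sec. V addresses entanglement.

## II. Andreev and Hawking effects in an arbitrary flow

### A. Bogoliubov-de Gennes equations

We set $\hbar$, $k_B$, the atomic mass and the coupling constant to one. A stationary one-dimensional flow with current $J>0$ and density $n(x)$ has velocity $v=J/n$ and sound speed $\sqrt n$. Any smooth positive $n(x)$ solves the Gross-Pitaevskii equation in the potential

$$V=\mu+\frac{(\sqrt n)''}{2\sqrt n}-n-\frac{J^2}{2n^2},\tag{1}$$

so we work directly with the density. A black-hole (BH) flow has $n=n_u$ far upstream and $n=n_d$ far downstream, with $n_u^3>J^2>n_d^3$. The values $J,n_u,n_d$ are arbitrary and fixed throughout.

For the relative density fluctuation $\rho$ and the phase fluctuation $\theta$, the Bogoliubov-de Gennes (BdG) equations read [14]

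$$(\partial_t+v\partial_x)\rho=-\frac{(n\theta')'}{n},\qquad(\partial_t+v\partial_x)\theta=\frac{(n\rho')'}{4n}-n\rho .\tag{2}$$

For a mode $\propto e^{-i\omega t}$ with $\omega=\gamma+i\Gamma$, we define $y=(\rho,r,p,m)=(\rho,\,n\rho',\,n\theta',\,i\omega\theta)$. Then Eq. (2) becomes $y'=A(\omega,n)y$, namely

$$\rho'=\frac rn,\qquad r'=4\Big(n^2\rho+\frac{Jp}{n}-nm\Big),\qquad p'=i\omega n\rho-\frac{Jr}{n},\qquad m'=\frac{i\omega p}{n}.\tag{3}$$

The flow is *dynamically stable* if there is no nonzero square-integrable solution with $\Gamma>0$. By complex conjugation, it suffices to consider $\gamma\ge0$. Below, $C$ and $c$ denote positive constants independent of the large parameter under consideration.

### B. Energy fluxes

The energy densities in the comoving and laboratory frames are

$$\mathcal E=\frac{|p|^2+|r|^2/4}{2n}+\frac{n^2|\rho|^2}{2},\qquad \mathcal H=\mathcal E+v\,\mathrm{Re}(\bar\rho p).$$

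Their fluxes are, respectively,

$$\begin{aligned}F&=\mathrm{Re}\Big[\bar pm+\frac{i\omega}4\bar r\rho\Big]-\frac{J}{2n^2}\Big(|p|^2+\frac{|r|^2}4\Big)+\frac{Jn}2|\rho|^2,\\ \Phi&=\mathrm{Re}\Big[(\bar p+J\bar\rho)m+\frac{i\omega}4\bar r\rho\Big].\end{aligned}\tag{4}$$

Differentiating and using Eq. (3) gives

$$\Phi'=-2\Gamma\mathcal H,\qquad F'=-2\Gamma\mathcal E+n'W,\qquad W\equiv\partial_nF=\frac J{n^3}\Big(|p|^2+\frac{|r|^2}4\Big)+\frac J2|\rho|^2.\tag{5}$$

Let $Q=|\rho|^2+|r|^2+|p|^2$. Both $\mathcal E$ and $W$ are at least $cQ$, and so is $\mathcal H$ wherever the flow is uniformly subsonic. For real $\omega\neq0$, the Hermitian form $\Phi(y,\tilde y)$ associated with $\Phi$ is conserved and non-degenerate.

We need two estimates, both uniform when $n$ stays in a compact positive range. First, for bounded $\omega$ and any interval $I$ of length at least one,

$$\int_I|y|^2\le C\int_IQ.\tag{6}$$

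Indeed, Eq. (3) gives $r'=-4nm+O(\sqrt Q)$ and $m'=O(\sqrt Q)$. On an interval of length between one and two, we integrate the first relation between points in the two outer thirds and average over those points. This bounds $m$, and longer intervals follow by subdivision.

Second, unstable frequencies are bounded. An unstable mode has $\int\mathcal H=0$ by Eq. (5), so $\|p\|+\|r\|\le C\|\rho\|$ in $L^2$. The equation for $p$ then gives

$$i\omega\int n|\rho|^2=\int\frac{J\bar\rho r-\bar rp}{n}\quad\Longrightarrow\quad|\omega|\le C.\tag{7}$$

### C. Scattering channels

In a homogeneous region the solutions are plane waves $e_ae^{ik_ax}$, with

$$e_a=\big(1,\;ink_a,\;nU_a,\;U_a(U_a+v)\big),\qquad\omega=k_a(v+U_a),\qquad U_a^2=n+\frac{k_a^2}4.\tag{8}$$

Here $U_a$ is the signed comoving phase velocity, and the group velocity is $w_a=v+U_a+k_a^2/4U_a$. For real $k_a$,

$$F(e_a)=nU_a^2w_a,\qquad\mathcal H(e_a)=nU_a(U_a+v),\qquad\Phi(e_a)=w_a\mathcal H(e_a).\tag{9}$$

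At real frequency, the cross terms of $F$ and $\Phi$ between different propagating waves vanish, since both fluxes are constant. This extends to $\omega=0$ by continuity, because the vectors $e_a$ remain analytic and independent there.

Upstream there are two evanescent roots and two real ones, $k_+>0$ ($u$-in) and $k_-<0$ ($u$-out). Downstream, for $0<\omega<\omega_{\max}$, there are four real roots,

$$k_1\ (d1\text{-in})\;<\;0\;<\;k_2\ (d1\text{-out})\;<\;k_3\ (d2\text{-out})\;<\;k_4\ (d2\text{-in}).$$

The $d2$ waves have negative energy. Their wavevectors merge at the cutoff $\omega_{\max}$ and become complex above it. At $\omega=0$ we have $k_2=k_3=0$ and $k_4=-k_1=k_{\rm BCL}\equiv2\sqrt{v_d^2-n_d}$.

The construction rests on the following observation. The Bogoliubov dispersion relation is convex, so $|w_1|>|w_4|$ for $0<\omega<\omega_{\max}$. Hence $k_4-k_1$ strictly decreases from $2k_{\rm BCL}$ to a value $K_*>k_{\rm BCL}$ at the cutoff. No other difference of roots exceeds $K_*$: $k_3-k_1$ increases to $K_*$, $k_2-k_1$ is smaller, and the remaining three are at most $k_{\rm BCL}$. Thus, for $0\le\omega\le\omega_{\max}$, *a downstream lattice with wavevector*

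$$K_*<K<2k_{\rm BCL}\tag{10}$$

*and its harmonics are resonant only with the two incoming waves*. These travel in the same direction and have opposite energies.

With channels normalized to $|\Phi|=1$, the scattering matrix $S\in U(2,1)$ is defined by

$$(\hat b_u,\hat b_{d1},\hat b^\dagger_{d2})^T=S\,(\hat a_u,\hat a_{d1},\hat a^\dagger_{d2})^T.$$

The Hawking and Andreev spectra are $|S_{ud2}|^2$ and $|S_{d1d2}|^2$. From now on, $\mathcal B\subset(0,\omega_{\max})$ is a fixed compact interval.

### D. Smooth horizons

Let $\chi(s)$ equal $1$ for $s\le0$ and $0$ for $s\ge1$, with $\chi'\propto-\exp[-1/s(1-s)]$ in between. We call

$$n_h(x)=n_d+(n_u-n_d)\,\chi(1+x/\ell)$$

the *bare horizon*. We show that, uniformly on $\mathcal B$ and up to the phases of the entries, its scattering matrix is

$$S^{h}=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}+O(1/\ell).\tag{11}$$

Equation (5) gives $F(-\infty)-F(\infty)=\int|n_h'|W$, and $F(e_a)$ has the sign of $w_a$. Therefore $\int|n_h'|Q$ and the squared outgoing amplitudes are bounded by $C$ times the squared incoming amplitudes. In particular, a solution without incoming waves vanishes, so $S^h$ exists.

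For every $n\in[n_d,n_u]$, the positive-energy branch has one simple root of each sign. Let $k(n)$ be either of them, and let $e(n)$ be the vector (8) divided by $\sqrt{|\Phi|}$. The product $\Phi(e,\partial_ne)$ is real and equals $\frac12\partial_n\Phi(e)=0$. We can therefore solve $(A-ik)e^{(1)}=\partial_ne$ smoothly in $n$. The function $\psi=e^{i\int k}(e+n_h'e^{(1)})$ then satisfies

$$\psi'-A\psi=e^{i\int k}\big(n_h''e^{(1)}+n_h'^2\,\partial_ne^{(1)}\big).$$

For a scattering state $y$, we integrate $\Phi(\psi,y)'=\Phi(\psi'-A\psi,y)$ across the horizon. We eliminate $m$ with the equation for $r'$ and integrate by parts once. The change of $\Phi(\psi,y)$ is then at most

$$C\int\big(|n_h''|+|n_h'''|+n_h'^2\big)\sqrt Q\;\le\;\frac C\ell\Big(\int|n_h'|Q\Big)^{1/2}\le\frac C\ell .$$

Here we used the Cauchy-Schwarz inequality and the integrability of $\chi''^2/|\chi'|$ and $\chi'''^2/|\chi'|$. At either end of the horizon, $\Phi(\psi,y)$ is the corresponding channel amplitude up to a phase. This proves the first two rows of Eq. (11), and pseudo-unitarity gives the third.

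## III. Resonant Andreev-Hawking radiation from chirped lattices

### A. Black-hole configuration

**Main result.** *Let $N(\omega)\ge0$ and $\tau(\omega)\in[0,1]$ be continuous on $\mathcal B$, and write $N=\sinh^2\zeta$ with $\zeta\ge0$. For every $\eta>0$ there is a smooth, dynamically stable BH flow with a single horizon whose scattering matrix, up to phases of the channels, is within $\eta$ of*

$$S_*=\begin{pmatrix}\sqrt{1-\tau}&\sqrt\tau\cosh\zeta&\sqrt\tau\sinh\zeta\\ \sqrt\tau&-\sqrt{1-\tau}\cosh\zeta&-\sqrt{1-\tau}\sinh\zeta\\0&\sinh\zeta&\cosh\zeta\end{pmatrix}\tag{12}$$

*at every $\omega\in\mathcal B$. In particular, any two continuous non-negative functions on $\mathcal B$ are uniformly approximated by the Hawking and Andreev spectra of a stable flow.*

The last assertion follows by adding a small positive constant to both functions and writing them as $\tau N$ and $(1-\tau)N$. By approximation, we may assume that $N$ and $\tau$ are smooth, with $N>0$ and $0<\tau<1$.

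For a large length $L$, we set $\varepsilon=L^{-1/2}$ and $\delta=L^{-1/4}$ and take

$$\begin{aligned}n(x)&=\bar n(x)+\varepsilon f(x/L)\cos\varphi(x),\qquad\varphi'(x)=K(x/L),\\ \bar n(x)&=n_d+(n_u-n_d-\delta)\,\chi(1+x/\ell)+\delta\,\chi(x/L).\end{aligned}\tag{13}$$

The envelope $f$ is smooth, with compact support in $(-1,0)\cup(0,1)$. There is thus one lattice on each side of the horizon, and for large $L$ the sound speed is crossed only once. The downstream lattice sits on a gentle ramp of height $\delta$, which will be needed for stability at the cutoff.

To fix the chirp, let $\omega(s)$ map $[0,1]$ affinely onto a compact subinterval of $(0,\omega_{\max})$ containing $\mathcal B$ in its interior. Using the asymptotic wavevectors at frequency $\omega(s)$, we set

$$K(s)=k_4-k_1,\qquad K(-s)=k_+-k_-,\qquad0<s\le1.\tag{14}$$

On each side $K'\ne0$, and downstream $K$ ranges over a compact part of the window (10). The envelope is chosen in Sec. III D. The symbol $o(1)$ refers to $L\to\infty$ with all other parameters fixed.

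### B. Bloch waves

Freezing the slow variables $\bar n$, $K$ and $\alpha=\varepsilon f$ gives the periodic equation $K\partial_\varphi y=A(\omega,\bar n+\alpha\cos\varphi)y$. Let $\mathcal M$ be its transfer matrix over one period starting at $\varphi$. It is analytic in $(\omega,\bar n,K,\alpha)$. At $\alpha=0$ it equals $e^{2\pi A/K}$, with multipliers $e^{2\pi ik_a/K}$. We use two consequences.

First, let $X$ be a function of $\mathcal M$ defined by a contour integral, such as a spectral projector or a logarithm. Then $X$ maps frozen solutions to frozen solutions. If the contour stays a fixed distance from the multipliers, then along the actual lattice

$$X'=[A,X]+\dot X,\qquad|\dot X|\le C(\varepsilon+\delta)/L,\tag{15}$$

where the dot is the derivative through the slow variables.

Second, suppose that the roots $k_a$ are uniformly simple, and let $D$ be the smallest distance between the unperturbed multipliers, capped at one. For $|\alpha|\le cD$ the multipliers remain simple. They define Bloch waves $E_a(\varphi)e^{i\kappa_ax}$ that reduce to the plane waves at $\alpha=0$. Both $E_a$ and $(\kappa_a-k_a)/D$ are bounded and analytic in a complex polydisc of radius $cD$ in the four parameters. Cauchy's estimates give

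$$E_a-e_a=O(\alpha/D),\quad\partial_{\bar n,K}(E_a-e_a)=O(\alpha/D^2),\quad\partial_\alpha E_a=O(1/D),\quad\partial_\omega\kappa_a=w_a^{-1}+O(\alpha/D).\tag{16}$$

For real $\omega$ and real $k_a$, the exponent $\kappa_a$ is real. This is because conservation of $\Phi$ makes the set of multipliers symmetric under inversion in the unit circle.

Two multipliers cross at a point $x_*$ where $k_a-k_b=lK$ for an integer $l\ge1$. Since $K'\neq0$, there are finitely many crossings, and $D\ge c|x-x_*|/L$ near each of them. We call $|x-x_*|\le R\sqrt L$ a *resonant zone*, with $R$ a large constant. Outside these zones, the expansion $y=\sum_az_aE_a$ and Eq. (16) yield

$$z_a'=i\kappa_az_a+\sum_b\beta_{ab}z_b,\qquad|\beta|\le\frac CL\Big(\delta+\frac\varepsilon{D^2}\Big),\qquad\int|\beta|\,dx\le\frac CR+o(1).\tag{17}$$

At the edges of a zone $E_a-e_a=O(1/R)$, and at the ends of the lattice $E_a=e_a$.

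### C. Amplifier and mirror

Let $\omega\in\mathcal B$ and let $y$ be a bounded solution. The lattice couples the plane waves (8) through

$$\Phi(e_a,\partial_nA\,e_b)=\frac{i\omega}2B_{ab},\qquad B_{ab}=U_a^2+U_b^2+v(U_a+U_b)-U_aU_b-\frac{k_ak_b}4-2n .$$

For $a\ne b$, we multiply $v(k_a-k_b)=k_bU_b-k_aU_a$ by $U_a+U_b$ and use Eq. (8) to eliminate $v$. The result is

$$B_{ab}=-n-\frac{k_ak_b}2-2U_aU_b .$$

Now $|U_aU_b|\ge n+|k_ak_b|/4$. For the pair $(1,4)$ the wavevectors have opposite signs and $U_1U_4>0$. For the pair $(+,-)$ both products are negative. Hence

$$B_{14}\le-3n_d,\qquad B_{+-}\ge n_u,\tag{18}$$

so neither coupling ever vanishes.

Inside a resonant zone we use $\xi=(x-x_*)/\sqrt L$ and flux-normalized plane-wave amplitudes, with their propagation phases removed. The evanescent amplitudes there are $O(\varepsilon)\sup|y|$ by variation of constants. The propagating amplitudes obey a linear system in $\xi$ with bounded coefficients, up to an error $o(1)\sup|y|$.

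As $L\to\infty$, every non-resonant coefficient oscillates rapidly and tends weakly to zero on $[-R,R]$. The ramp changes the phases by only $O(\delta R^2)$. Weak convergence of bounded coefficients implies uniform convergence of the solutions. A crossing with $l\ge2$ therefore has no effect in the limit. For $l=1$, the resonant pair has opposite signs of $\Phi$ in both lattices, and the limit system is

$$\frac{dz_a}{d\xi}=\lambda e^{iK'\xi^2/2}z_b,\qquad\frac{dz_b}{d\xi}=\bar\lambda e^{-iK'\xi^2/2}z_a,\qquad|\lambda|=\frac{|f\omega B_{ab}|}{4\sqrt{|\Phi(e_a)\Phi(e_b)|}}.\tag{19}$$

Here $f$ and $K'$ are evaluated at the crossing, and constant phases converge along subsequences.

Equation (19) is the Landau-Zener problem for $SU(1,1)$, solved by parabolic cylinder functions [18,20]. Its propagator is bounded on the whole line. The transfer matrix $\mathcal T$ from $-R$ to $R$ satisfies $|\mathcal T_{11}|^2\to e^{2\pi|\lambda|^2/|K'|}$ as $R\to\infty$.

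We join the zones using Eq. (17), with a total error $[C/R+o(1)]\sup|y|$. The same estimate bounds $|y|$ throughout the lattice by $C|y(0)|$ plus this error, so $\sup|y|\le C|y(0)|$. We then let $L\to\infty$, followed by $R\to\infty$. Up to phases and an error $o(1)|y(0)|$, each lattice acts on its resonant pair by a matrix in $SU(1,1)$ with

$$|\mathcal T_{11}|^2=e^{G},\qquad G(\omega)=\frac{\pi f^2\omega^2B_{ab}^2}{8\,|\Phi(e_a)\Phi(e_b)K'|},\tag{20}$$

and it leaves the other propagating waves unchanged. The argument applies to any convergent sequence of frequencies in $\mathcal B$, so the error is uniform on $\mathcal B$.

Downstream, the resonant waves are both incoming, and the lattice is a two-mode squeezer with $\cosh^2\zeta=e^G$. Upstream they travel in opposite directions, and the lattice is a lossless mirror with transmission probability $e^{-G}$.

### D. Scattering matrix

By Eq. (18), we can solve Eq. (20) for a smooth $f$ such that, on $\mathcal B$,

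$$e^{G}=1+N\quad\text{downstream},\qquad e^{-G}=\tau\quad\text{upstream}.$$

We extend $f$ smoothly with compact support. This choice does not depend on $\ell$.

Fix a large $\ell$ and consider a scattering state with one unit incoming amplitude. Its existence for large $L$ follows from Sec. IV. Suppose that $|y(0)|$ were unbounded as $L\to\infty$. After normalizing, we would obtain a nonzero solution for the bare horizon fed only by reflection from the mirror. This is impossible, because $|S^h_{uu}|<1$ and the mirror reflects with amplitude less than one.

Thus $|y(0)|$ is bounded. Along any subsequence on which the frequency and the phases converge, $S$ tends to the composition of the squeezer, $S^h$ and the mirror. By Eq. (11), multiple reflections between the horizon and the mirror contribute only $O(1/\ell)$.

Up to that error, the process is as follows. The squeezer produces $\cosh\zeta\,\hat a_{d1}+\sinh\zeta\,\hat a^\dagger_{d2}$ and its partner, which the horizon returns as $d2$-out. The first wave crosses the horizon and is mixed with $\hat a_u$ at the mirror. One output of the mirror leaves as $u$-out, and the other crosses back as $d1$-out. No closed path remains, so all internal phases can be absorbed into the channels, and we obtain Eq. (12). Choosing first $\ell$ and then $L$ large makes the error smaller than $\eta$.

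## IV. Absence of black-hole lasing

It remains to prove the following. *For fixed $\ell$, $f$ and $K$, and all sufficiently large $L$, the flow (13) has no unstable mode and no nonzero purely outgoing solution with $0<\omega<\omega_{\max}$.* The second property makes the square linear system that determines $S$ invertible.

### A. Reduction to the bare horizon

Suppose that such solutions $y_L$ exist for a sequence $L\to\infty$, and normalize them by $|y_L(0)|=1$. By Eq. (7), along a subsequence $\omega_L\to\omega_*$ with $\mathrm{Im}\,\omega_*\ge0$. Also, $y_L$ converges locally uniformly to a nonzero solution $y_*$ for the bare horizon.

The limit contains no wave that grows exponentially away from the horizon. To see this, multiply by $e^{-\sigma|x|}$ with small $\sigma>0$. The limiting constant-coefficient system on each half-line then has an exponential dichotomy. Its stable subspace varies continuously under uniformly small perturbations of the coefficients [21], and $y_L$ belongs to the perturbed stable subspace.

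We will show that $y_*$ satisfies

$$F(-\ell)\le0\le F(0).\tag{21}$$

This is a contradiction, since $n_h'<0$ on $(-\ell,0)$ and Eqs. (5) and (6) give $F(0)<F(-\ell)$.

If $\mathrm{Im}\,\omega_*>0$, there are no real wavevectors, so $y_*$ decays at both ends. Equation (21) then follows from $F'\le0$. Hence we may take $\omega_*$ real and non-negative.

Upstream $\mathcal H\ge0$, so Eq. (5) gives $\Phi(-\ell)\le0$ for an unstable mode. The same holds for an outgoing solution, and hence for $y_*$. There, $y_*$ consists of $e_+$, $e_-$ and a decaying wave that carries no flux. By Eq. (9), $F(e_a)=\Phi(e_a)\,U_a/(U_a+v)$. The factor $U_a/(U_a+v)$ is less than one for $e_+$, which has $\Phi>0$, and greater than one for $e_-$, which has $\Phi<0$. Therefore $F(-\ell)\le\Phi(-\ell)\le0$.

The downstream inequality requires three cases.

### B. Below the cutoff

Let $0\le\omega_*<\omega_{\max}$. We show that the lattice does not reflect outgoing waves.

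By Eq. (10), the multipliers of the incoming waves $(1,4)$ stay uniformly separated from those of the outgoing waves $(2,3)$. The corresponding spectral projectors $\Pi_{\rm in}$ and $\Pi_{\rm out}$ of $\mathcal M$ thus obey Eq. (15). There is at most one crossing, between waves 1 and 4, which we locate using the real part $\gamma$ of the frequency. We fix $R$ large.

Outside the resonant zone we use the Bloch waves. At a crossing, $\partial_\omega(k_4-k_1)$ is real and nonzero, so the lower bound on $D$ holds along the whole segment from $\gamma$ to $\omega_L$. Since $\kappa_a(\gamma)$ is real, the last estimate in Eq. (16) gives

$$\mathrm{Im}\,\kappa_{2,3}\ge0,\qquad\mathrm{Im}\,\kappa_{1,4}\le0.\tag{22}$$

When $\omega_*=0$, the multipliers 2 and 3 merge, but this causes no difficulty. At $\omega=0$ both $p+J\rho$ and $m$ are constant, so $\mathcal M$ is the identity on the range of $\Pi_{\rm out}$. On that range, $(\mathcal M-1)/\omega$ is therefore analytic, with distinct eigenvalues near $2\pi i/[K(v_d\pm\sqrt{n_d})]$. Using its eigenvectors gives Eqs. (16) and (22) with $D$ of order one.

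Inside the zone we use the basis $\Pi_{\rm in}e_{1,4}$, $\Pi_{\rm out}e_{2,3}$. The diagonal terms are $ik_a$, with the signs (22). The other terms within each block are $O(\varepsilon)$, and their integral over the zone is $O(R)$.

In both regions, the two blocks are coupled only through $\dot\Pi_{\rm in}=-\dot\Pi_{\rm out}$. The ratio $t=|z_{\rm in}|/|z_{\rm out}|$ consequently obeys

$$t'\ge-h_1t-h_2(1+t)^2,\qquad\int_0^Lh_1\le C,\qquad\int_0^Lh_2\le C(\varepsilon+\delta),$$

with non-negative functions $h_1,h_2$. The changes of basis at the edges of the zone multiply $t$ by bounded factors. Beyond the lattice only outgoing waves are present, so $t(L)=0$. Gronwall's inequality, applied backwards, gives $t(0)=O(\varepsilon+\delta)$.

Thus $y_*$ is a combination of $e_2$ and $e_3$ for $x\ge0$. Both have positive group velocity, and Eq. (9) gives $F(0)\ge0$.

### C. At the cutoff

Let $\omega_*=\omega_{\max}$. Here $k_3$ and $k_4$ merge, and even a shallow well could trap a negative-energy mode. The ramp prevents this. We prove it by extending the flux $F$ to the lattice.

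At the cutoff, all roots lie in an interval of length $K_*<K$. For real $\gamma$ near the cutoff there is therefore an analytic branch $\tilde A=(K/2\pi)\log\mathcal M$ that equals $A$ at $\alpha=0$. We define

$$\tilde F_\alpha(y)=\Phi(y)+\frac{J}{\bar n\gamma}\,\mathrm{Re}\,\Phi(y,i\tilde Ay),\tag{23}$$

with all quantities evaluated at frequency $\gamma$. This form is exactly conserved by the frozen equation, because $\tilde Ay$ is a solution whenever $y$ is.

At $\alpha=0$ it coincides with $F$. Indeed, below the cutoff both forms are diagonal on the four plane waves, and they agree on each because $1-vk_a/\gamma=U_a/(U_a+v)$. The identity extends to all $\gamma>0$ by analyticity.

For the complex frequency $\omega_L$ we use

$$\mathcal F=F(\omega_L,\bar n)+\tilde F_\alpha-\tilde F_0 .$$

Its derivative along the frozen equation vanishes when $\Gamma=0$ and equals $-2\Gamma\mathcal E$ when $\alpha=0$. Hence it is $-2\Gamma\mathcal E+O(\Gamma\varepsilon)|y|^2$. The slow variables add $\bar n'W+O(\varepsilon/L)|y|^2$.

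Let $I=[s_1L,s_2L]$, with $0<s_1<s_2<1$, contain the downstream lattice. On $I$ we have $\bar n'\le-c\delta/L$, so

$$\mathcal F'\le-c\Big(\Gamma+\frac\delta L\Big)Q+C\Big(\Gamma\varepsilon+\frac\varepsilon L\Big)|y|^2.\tag{24}$$

Since $\varepsilon\to0$ and $\varepsilon/\delta\to0$, Eq. (6) makes the integral of the right-hand side over $I$ negative for large $L$.

On the rest of the half-line $x\ge0$, we have $\mathcal F=F$, which is non-increasing by Eq. (5). At infinity, $F$ vanishes for an unstable mode and is non-negative for an outgoing solution. Therefore $F(0)\ge0$ for $y_L$, and also for $y_*$.

### D. Above the cutoff

Let $\omega_*>\omega_{\max}$. Then $y_L$ is an unstable mode, and $\int\mathcal H=0$. The lattice may now reflect wave 2 into wave 1, but both carry positive energy. This forces $y_L$ to stay localized near the horizon.

For $x\ge0$, we expand $y_L$ in the eigenvectors of $A(\omega_*,n_d)$. The amplitudes obey $z_a'=ik_az_a+o(1)|y_L|$, uniformly in $x$. Let $\|\cdot\|$ denote the norm of $L^2(0,\infty)$. For the two complex roots, variation of constants and Young's inequality give

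$$\|z_{3}\|+\|z_4\|\le C+o(1)\|y_L\|.$$

Integrating $(\bar z_1z_2)'=i(k_2-k_1)\bar z_1z_2+o(1)|y_L|^2$ gives

$$\Big|\int_0^\infty\bar z_1z_2\Big|\le C+o(1)\|y_L\|^2 .$$

Since $\mathcal H(e_1)$ and $\mathcal H(e_2)$ are positive, these bounds imply $\int_0^\infty\mathcal H\ge c\|y_L\|^2-C$.

Upstream, Eq. (6) gives $\int_{-\infty}^{-\ell}\mathcal H\ge c\int_{-\infty}^{-\ell}|y_L|^2$, and the interval $[-\ell,0]$ contributes at least $-C$. The condition $\int\mathcal H=0$ thus bounds $\int_{\mathbb R}|y_L|^2$ uniformly in $L$. By Fatou's lemma $y_*$ is square integrable, so its flux $F$ vanishes at both ends. Equation (21) follows from $F'\le0$.

All cases lead to a contradiction, which completes the proof of the main result.

## V. Quantum Andreev-Hawking radiation

We take the incoming channels in independent thermal states, with occupations $\nu_u,\nu_{d1},\nu_{d2}$. For equilibrium at temperature $T$ in the comoving frame, $\nu=(e^{|\omega-vk|/T}-1)^{-1}$, which is bounded on $\mathcal B$.

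For $I=u,d1$, let $g_I=\langle\hat b_I^\dagger\hat b_I\rangle$, $g_{d2}=\langle\hat b_{d2}^\dagger\hat b_{d2}\rangle$ and $c_I=\langle\hat b_I\hat b_{d2}\rangle$. The pair $(I,d2)$ is entangled if and only if it violates the Cauchy-Schwarz inequality [9,14], that is,

$$\Delta_{Id2}\equiv|c_I|^2-g_Ig_{d2}>0 .$$

We write $\Sigma=1+\nu_{d1}+\nu_{d2}$, $\tau_u=\tau$ and $\tau_{d1}=1-\tau$. The matrix (12) gives

$$g_I=\tau_I(N\Sigma+\nu_{d1})+(1-\tau_I)\nu_u,\qquad g_{d2}=N\Sigma+\nu_{d2},\qquad|c_I|^2=\tau_IN(N+1)\Sigma^2,$$

and therefore

$$\Delta_{Id2}=\tau_I\,(N\Sigma-\nu_{d1}\nu_{d2})-(1-\tau_I)\,\nu_u\,(N\Sigma+\nu_{d2}).\tag{25}$$

The logarithmic negativity [22] of such a state is at least $-\ln(1+g_I+g_{d2}-2|c_I|)$. For $\tau_I=1$ this bound reads

$$E_{\mathcal N}\ge2\zeta-\ln\Sigma.\tag{26}$$

These quantities are continuous in $S$ and independent of the channel phases, and $\zeta$ is arbitrary. The main result thus has the following consequence.

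*For every temperature $T$ and every $E>0$, there is a dynamically stable BH flow whose Hawking pair has $E_{\mathcal N}>E$ at every frequency in $\mathcal B$. There is another whose Andreev pair has the same property.*

Taking $\tau=1/2$ and large $N$ in Eq. (25) shows that a stable flow can also entangle both pairs throughout $\mathcal B$, provided that $\nu_u<1$ there. Some restriction of this kind is unavoidable: *if $\nu_u\ge1$ and $\nu_{d1}\ge1$, no $S\in U(2,1)$ entangles both pairs.*

To prove this, note that $\Delta_{Id2}>0$ means that the matrix $\begin{pmatrix}g_I&c_I\\\bar c_I&g_{d2}\end{pmatrix}$ has a negative eigenvalue. Increasing an incoming occupation adds a positive semidefinite matrix to it, so it suffices to take $\nu_u=\nu_{d1}=1$. Every $S\in U(2,1)$ is a two-mode squeezer placed between two unitary mixings of the normal channels [9,14]. The first mixing leaves this input unchanged. Hence Eq. (25) holds with some $N$ and with $\tau_u+\tau_{d1}=1$. One of the two channels has $\tau_I\le1/2$, and for that channel $\Delta_{Id2}\le0$.

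## VI. Discussion

On any compact band between zero and the cutoff, dynamical stability places no constraint on the shape or the size of the Hawking and Andreev spectra. The gray-body law of the canonical solutions is thus a property of those particular profiles. The enhancement found in Ref. [14] near isolated peaks can be made arbitrarily large, extended to the whole band, and directed into either channel. It requires only a static external potential, and there is no temperature above which it must fail.

The mechanism differs from that of a cavity. The downstream lattice creates pairs in a single pass, the horizon separates the partners, and the upstream mirror decides which fraction of the positive-energy quanta escapes. The squeezed input considered in Ref. [16] is here supplied by the stationary flow itself. The resulting radiation is Hawking and Andreev radiation in the scattering sense of Refs. [13,14], and its intensity is not set by the surface gravity.

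Our results have definite limits. They hold within the Bogoliubov approximation, so larger gains and temperatures require more atoms per healing length. Stability means the absence of growing BdG modes, and we make no claim about the nonlinear evolution. The proof gives the lattice design explicitly through Eqs. (14) and (20), but it does not give the minimum length $L$ for a specified accuracy. Determining that length is the natural next step towards an experiment.
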